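\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Quotients of H.I. spaces]{A Short Construction of Hereditarily Indecomposable Spaces with a Prescribed Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given that every separable Banach space not containing $\ell^1$ is a quotient of a H.I. space. This yields the dichotomy of Argyros and Felouzis and their theorem on $L^p(\lambda)$, $1<p<\infty$. The proof needs no interpolation, ordinal indices, Ramsey theory or tree analysis of functionals.
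\end{abstract}
\maketitle

\textbf{Introduction.} An infinite dimensional Banach space is Hereditarily Indecomposable (H.I.) if none of its closed subspaces is the topological direct sum of two infinite dimensional closed subspaces. The first example was given by W.T. Gowers and B. Maurey (\cite{GM}). Although such a space contains no unconditional basic sequence, it may have classical quotients. This was discovered by S.A. Argyros and V. Felouzis (\cite{AF}), whose main result is the following.

\begin{theorem}\label{AF}
If an infinite dimensional Banach space does not contain $\ell^1$, then one of its infinite dimensional closed subspaces is a quotient of a separable H.I. space. For $1<p<\infty$ and $\lambda$ the Lebesgue measure, the whole of $L^p(\lambda)$ is such a quotient.
\end{theorem}

Their proof starts from Gowers' dichotomy (\cite{G}), builds thin norming sets with the help of the transfinite hierarchy of repeated averages, and ends with a H.I. interpolation. Later, Argyros and A. Tolias (\cite{AT}) showed that in the separable case there is no need to pass to a subspace. We prove their theorem in the following form.

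\begin{theorem}\label{AT}
Every separable Banach space not containing $\ell^1$ is isometric to a quotient of a H.I. space with a bimonotone Schauder basis.
\end{theorem}

The method of \cite{AT}, also presented in \cite{ATd} and \cite{AAT}, is to enlarge a given ``ground'' norm to a H.I. norm which is strictly singular over it. A space without $\ell^1$ may have an arbitrarily large countable $\ell^1$ index, so the extension in \cite{AT} is built on Schreier families of transfinite order. Its norm is estimated on special convex combinations by means of the ``basic inequality'', which transfers the tree analysis of a functional to an auxiliary space. A third proof, for reflexive spaces, is due to Argyros and Th. Raikoftsalis (\cite{AR}). It places a Schreier type extension between two interpolations.

Thus the statements above are known, and the contribution of this paper is the proof. We keep the framework of ground norms from \cite{AT} and simplify it at two points.

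The first point is the subject of Section 1. Before starting the H.I. construction, we enlarge the ground norm to a $c_0$-saturated one. For this we use the compact family formed by the finite $\ell^1$ block sequences of the norm itself. This family is a version of J. Bourgain's $\ell^1$ tree (\cite{Bo}), but its rank is never needed. Once this is done, ordinary arithmetic means suffice for the rest of the proof.

The second point is in Section 2, where the $c_0$-saturated norm is enlarged to a H.I. norm. The definition is the usual one. It combines the ideas of Th. Schlumprecht (\cite{S}) and of Gowers and Maurey with the coding of Maurey and H. Rosenthal (\cite{MR}), in the mixed Tsirelson format of Argyros and I. Deliyanni (\cite{AD}). The passage from $\ell^1$ averages through rapidly increasing sequences to dependent sequences also comes from \cite{GM}. However, the tree analysis, the auxiliary space and the basic inequality are all replaced by one short induction, Lemma \ref{key}. It rests on the familiar fact that each operation costs a factor of at least $2$. This fact is usually exploited in the auxiliary space (see, e.g., \cite{AH}), whereas we apply it directly to the vectors at hand.

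Section 3 derives the two theorems. Throughout, only textbook facts are used without proof: Mazur's theorem, dominated convergence, the open mapping theorem and the sliding hump argument.

\section{\textbf{GROUND NORMS}}

In this section we associate with a separable space not containing $\ell^1$ a $c_0$-saturated norm on $c_{00}$ whose completion maps onto that space.

\textbf{Notation.} Scalars are real. We denote by $c_{00}$ the space of finitely supported sequences and by $(e_n)$ its usual basis. For $E\subset\mathbb N$, the vector $Ex$ agrees with $x$ on $E$ and vanishes elsewhere. Intervals of $\mathbb N$ may be empty or infinite, and $\ran x$ is the least interval containing $\supp x$. For non-zero vectors, $x<y$ means $\max\supp x<\min\supp y$. A \textbf{block sequence} is an infinite sequence $x_1<x_2<\cdots$, and its linear span in $c_{00}$ is a \textbf{block subspace}. A \textbf{signed average} of vectors $x_i$ is a finite sum $\sum a_ix_i$ with $\sum|a_i|=1$.

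\begin{definition}
A \textbf{ground norm} is a norm $p$ on $c_{00}$ such that $p(e_n)=1$ for all $n$, and $p(Ex)\le p(x)$ for all $x$ and all intervals $E$. In particular $p\le\|\cdot\|_{\ell^1}$. We say that $p$ is

(a) \textbf{$\ell^1$-free} if every block sequence in the unit ball of $p$ has signed averages of arbitrarily small norm;

(b) \textbf{$c_0$-saturated} if every block subspace contains a block sequence $(u_i)$ with $p(u_i)=1$ and $p(\sum a_iu_i)\le2\max|a_i|$ for all $(a_i)\in c_{00}$.
\end{definition}

Our starting point is a classical norm; compare \cite{Sch}, \cite{AT} and \cite{D}.

\begin{lemma}\label{start}
Let $Z$ be a Banach space not containing $\ell^1$, let $(z_n)$ be a sequence of unit vectors of $Z$, and put $Qx=\sum_nx(n)z_n$ for $x\in c_{00}$. Then
\[
p_0(x)=\sup\{\|Q(Ex)\|_Z: E\text{ an interval}\}
\]
is an $\ell^1$-free ground norm.
\end{lemma}

\begin{proof}
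Clearly $p_0$ is a ground norm. Let $(x_i)$ be a block sequence with $p_0(x_i)\le1$. The sequence $(Qx_i)$ is bounded, and none of its tails is equivalent to the basis of $\ell^1$. Hence $(x_i)$ has signed averages $u_1<u_2<\cdots$ with $\|Qu_n\|_Z\le2^{-n}$. We have $p_0(u_n)\le1$, and for any interval $E$ the vector $Eu_n$ equals $u_n$ or $0$ for all but at most two $n$. So the signed average $N^{-1}(u_1+\dots+u_N)$ has $p_0$-norm at most $3/N$.
\end{proof}

\begin{lemma}\label{step}
Let $p$ be an $\ell^1$-free ground norm and $\varepsilon>0$. There is an $\ell^1$-free ground norm $p'\ge p$ such that every block subspace contains a vector $x$ with $p(x)<\varepsilon p'(x)$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ consist of the empty set and of all sets $\{t_1<\dots<t_d\}\subset\mathbb N$ for which there are vectors $x_1,\dots,x_{d-1}$ satisfying
\begin{equation}\label{witness}
\supp x_i\subset[t_i,t_{i+1}),\qquad p(x_i)\le1,\qquad
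p\Big(\sum a_ix_i\Big)\ge\varepsilon\sum|a_i|\ \text{ for all }(a_i).
\end{equation}
Singletons belong to $\mathcal M$, and $\mathcal M$ is closed under taking initial segments.

We claim that $\mathcal M$ is compact in $\{0,1\}^{\mathbb N}$. If $A$ lies in its closure, then $A\cap[1,n]\in\mathcal M$ for every $n$, so it suffices to show that $A$ is finite. Suppose $A=\{t_1<t_2<\cdots\}$, and for each $d$ choose $(x_i^d)_{i<d}$ as in \eqref{witness}. For fixed $i$, the vectors $x_i^d$ lie in a bounded subset of a finite dimensional space. Along a diagonal subsequence of the indices $d$, they therefore converge for every $i$. The limits form a block sequence satisfying \eqref{witness}, which is impossible since $p$ is $\ell^1$-free.

A set $F=\{t_1<\dots<t_d\}$ cuts $\mathbb N$ into the intervals $[1,t_1)$, $[t_1,t_2)$, \dots, $[t_d,\infty)$. Let $p_F(x)$ be the sum of $p(Ex)$ over these $d+1$ intervals, with $p_\emptyset=p$, and define
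\[
p'(x)=\sup_{F\in\mathcal M}p_F(x).
\]
This is a ground norm and $p'\ge p$.

Given a block sequence $(x_i)$ with $p(x_i)=1$, take the least $d$ for which some signed average $x$ of $x_1,\dots,x_d$ has $p(x)<\varepsilon$. By minimality, $F=\{\min\supp x_i:i\le d\}$ belongs to $\mathcal M$. Since $p_F(x)=1$, we get $p(x)<\varepsilon p'(x)$.

It remains to see that $p'$ is $\ell^1$-free. Let $(x_i)$ be a block sequence with $p'(x_i)\le1$. Since $p\le p'$ and $p$ is $\ell^1$-free, it has signed averages $u_1<u_2<\cdots$ with $p(u_n)\to0$. Put $\phi_n(F)=p_F(u_n)$. The function $\phi_n$ is continuous on $\mathcal M$, because it depends only on $F\cap[1,\max\supp u_n]$. Moreover,
\[
0\le\phi_n\le1\qquad\text{and}\qquad\phi_n(F)\le(\#F+1)\,p(u_n)\longrightarrow0\quad(F\in\mathcal M).
\]
By dominated convergence, $(\phi_n)$ is weakly null in $C(\mathcal M)$. By Mazur's theorem, it has convex combinations $\sum b_n\phi_n$ of arbitrarily small supremum norm. Finally, $\sum b_nu_n$ is a signed average of $(x_i)$, and $p'(\sum b_nu_n)\le\|\sum b_n\phi_n\|_\infty$.
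\end{proof}

We now iterate the lemma. The sliding hump at the end of the next proof is the one which gives saturation in interpolation spaces (\cite{N}, \cite{AF}).

\begin{proposition}\label{c0}
For every $\ell^1$-free ground norm $p_0$ there is a $c_0$-saturated ground norm $\|\cdot\|_0\ge p_0$.
\end{proposition}

\begin{proof}
Obtain $p_{k+1}$ from $p_k$ by Lemma \ref{step} with $\varepsilon=4^{-k}$, and define the ground norm
\[
\|x\|_0=\sup_{k\ge0}2^{-k}p_k(x).
\]
For each $k$, every block subspace contains a vector $u$ with $\|u\|_0=1$ and $p_k(u)<4^{-k}p_{k+1}(u)\le2^{1-k}$. Then $2^{-l}p_l(u)\le2^{1-k}$ for all $l\le k$. Also, $2^{-l}p_l(u)\le2^{-l}\|u\|_{\ell^1}\to0$ as $l\to\infty$. So we can choose inductively integers $2=k_1<k_2<\cdots$ and vectors $u_1<u_2<\cdots$ in a given block subspace, with $\|u_i\|_0=1$ and
\[
2^{-l}p_l(u_i)\le2^{-i}\qquad\text{whenever }l\notin[k_i,k_{i+1}).
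\]
Each $l$ lies in at most one of these intervals. Hence $2^{-l}p_l(\sum a_iu_i)\le2\max|a_i|$ for every $l$.
\end{proof}

\section{\textbf{H.I. EXTENSIONS}}

This section is devoted to the following theorem. It is a special case of the known results on strictly singular extensions (\cite{ATd}, \cite{AAT}), but none of those results is used in the proof.

\begin{theorem}\label{ext}
For every $c_0$-saturated ground norm $\|\cdot\|_0$ there is a ground norm $\|\cdot\|\ge\|\cdot\|_0$ such that the completion of $(c_{00},\|\cdot\|)$ is a H.I. space.
\end{theorem}

\textbf{(a) Definition of the norm.} Put $n_0=1$ and, for $j\ge1$,
\[
m_j=(j+1)!\,,\qquad n_j=4\,m_{j+1}\,n_{j-1}^{\,m_{j+1}+1}.
\]
An element $f\in c_{00}$ acts as a functional by $f(x)=\sum_nf(n)x(n)$. There are countably many tuples $(j,f_1,\dots,f_d)$ with $j\ge1$, $d\ge0$ and $f_i\in c_{00}$ having rational coordinates. Fix an injection $\sigma$ from these tuples into the even integers such that
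\[
\sigma(j,f_1,\dots,f_d)>n_j^2.
\]

\begin{definition}
Let $K_0$ be the set of all $f\in c_{00}$ with rational coordinates such that $f(x)\le\|x\|_0$ for every $x$. Let $K_1,K_2,\dots$ be the smallest sets such that, with $K=\bigcup_{j\ge0}K_j$, the following hold for all $j\ge1$ and all $f_1<\dots<f_d$ in $K$ with $0\le d\le n_j$.

(i) If $j$ is even, then $m_j^{-1}(f_1+\dots+f_d)\in K_j$.

(ii) If $j$ is odd and $f_i\in K_{\sigma(j,f_1,\dots,f_{i-1})}$ for all $i\le d$, then $\pm m_j^{-1}E(f_1+\dots+f_d)\in K_j$ for every interval $E$.

\noindent We set $\|x\|_j=\sup_{f\in K_j}f(x)$ and $\|x\|=\sup_{j\ge0}\|x\|_j$.
\end{definition}

For $j=0$ this agrees with the given norm, because rational points are dense in the dual ball of each $(\mathrm{span}\{e_1,\dots,e_n\},\|\cdot\|_0)$. By induction on the construction, every $K_j$ is symmetric and closed under restriction to intervals, and its elements have rational coordinates in $[-1,1]$. Thus $\|\cdot\|$ is a ground norm dominating $\|\cdot\|_0$.

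\textbf{Notation.} For $q\ge1$ let
\[
D_q(x)=\max\Big\{\sum_{r=1}^q\|E_rx\|:E_1,\dots,E_q\text{ disjoint intervals}\Big\}.
\]
Then $\|x\|\le D_q(x)\le D_{q+1}(x)\le\|x\|_{\ell^1}$. Given $x_1<\dots<x_N$, the letter $I$ always denotes a subinterval of $\{1,\dots,N\}$, and $x_I=\sum_{i\in I}x_i$.

We record three elementary estimates. For $j\ge1$, each element of $K_j$ is $m_j^{-1}$ times a sum of at most $n_j$ successive elements of $K$. Therefore
\begin{equation}\label{upper}
\|x\|_j\le m_j^{-1}D_{n_j}(x)\le m_j^{-1}\|x\|_{\ell^1}\qquad(j\ge1).
\end{equation}
Applying (i) to functionals which almost norm $x_i$ and are supported in $\ran x_i$, we get
\begin{equation}\label{lower}
\Big\|\sum_{i=1}^dx_i\Big\|_j\ge m_j^{-1}\sum_{i=1}^d\|x_i\|
\qquad(j\ge2\text{ even},\ d\le n_j,\ x_1<\dots<x_d).
\end{equation}
Finally, if $x_1<\dots<x_N$, $\|x_i\|\le1$ and $a,b\ge0$, then
\begin{equation}\label{split}
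\|x_I\|\le a\,\#I+b\ \text{ for all }I\quad\Longrightarrow\quad
D_q(x_I)\le a\,\#I+q(b+2)\ \text{ for all }I.
\end{equation}
Indeed, for disjoint intervals $E_r$ the sets $I_r=\{i\in I:\supp x_i\subset E_r\}$ are disjoint intervals, and $E_rx_I-x_{I_r}$ is a sum of at most two vectors $E_rx_i$.

\medskip
\textbf{(b) The main estimate.} The next lemma says that, in order to bound an average of length $n_j$, one may ignore the sets $K_1,\dots,K_{j-1}$.

\begin{lemma}\label{key}
Let $j\ge1$, $N=n_j$, $\delta\ge0$, and let $x_1<\dots<x_N$ satisfy $\|x_i\|\le1$. Suppose that
\[
\|x_I\|_l\le\delta\,\#I+2\qquad\text{for all }I,\text{ for }l=0\text{ and for all }l\ge j.
\]
Then $D_{n_{j-1}}(x_1+\dots+x_N)\le(\delta+2/m_{j+1})N$.
\end{lemma}

\begin{proof}
Put $q=n_{j-1}$. We show by induction on $s\ge0$ that
\begin{equation}\label{ind}
\|x_I\|\le(\delta+2^{-s})\,\#I+2q^s\qquad\text{for all }I.
\end{equation}
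For $s=0$ this follows from the triangle inequality. If it holds for $s$, then \eqref{split} gives
\begin{equation}\label{ind2}
D_q(x_I)\le(\delta+2^{-s})\,\#I+4q^{s+1}.
\end{equation}
For $1\le l<j$ we have $\|x_I\|_l\le\frac12D_q(x_I)$ by \eqref{upper}, and hence
\[
\|x_I\|_l\le(\delta+2^{-s-1})\,\#I+2q^{s+1}.
\]
For all other $l$ the same bound holds by hypothesis. This proves \eqref{ind} for $s+1$.

Now take $s=m_{j+1}$ in \eqref{ind2}. Then $2^{-s}\le1/m_{j+1}$ and $4q^{s+1}=N/m_{j+1}$, and the result follows.
\end{proof}

\textbf{(c) Vectors detected by a single $K_j$.} We first find $\ell^1$ averages of small ground norm, using the blocking argument of R.C. James (\cite{J}).

\begin{lemma}\label{flat}
For all $q\ge1$ and $\eta>0$, every block subspace contains a vector $x$ with
\[
\|x\|\ge\tfrac14,\qquad D_q(x)\le1,\qquad\|x\|_0\le\eta.
\]
\end{lemma}

\begin{proof}
Every block subspace contains a block sequence $(u_i)$ with $\|u_i\|_0=1$ and $\|\sum_{i\le n}u_i\|_0\le2$ for all $n$. By \eqref{lower}, $\|\sum_{i\le n_j}u_i\|\ge n_j/m_j\to\infty$ along the even $j$. So the two norms are not equivalent on any block subspace. Consequently the given one contains a block sequence $(y_i)$ with $\|y_i\|=1$ and $\sum\|y_i\|_0\le\eta$. Let $Y$ be its span. Since $\max|a_i|\le\|\sum a_iy_i\|$, we have $\|y\|_0\le\eta\|y\|$ on $Y$.

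Suppose that $\|v_1+\dots+v_{2q}\|\le q\max\|v_i\|$ for all $v_1<\dots<v_{2q}$ in $Y$. By induction on $s$, every sum of $(2q)^s$ consecutive $y_i$ then has norm at most $q^s$. Choose an even $j$ with $n_{j-1}\ge2q$ and let $s=m_j$. Then $(2q)^s\le n_j$, so by \eqref{lower} such a sum has norm at least $(2q)^s/m_j>q^s$, a contradiction.

Thus there are $v_1<\dots<v_{2q}$ in $Y$ with $\max\|v_i\|=1$ and $\|\sum v_i\|>q$. Put $x=(4q)^{-1}\sum v_i$. Then $\|x\|\ge\frac14$, and $D_q(x)\le1$ by \eqref{split} with $a=1$, $b=0$. Also $\|x\|_0\le\eta\|x\|\le\eta$.
\end{proof}

\begin{lemma}\label{exact}
For every even $j\ge2$ and every block subspace $Y$ there are $x\in Y$ and $f\in K_j$ such that $\|x\|\le1$, $\supp f\subset\ran x$, $f(x)=\frac1{10}$, and
\begin{equation}\label{small}
\|x\|_l\le
\begin{cases}
1/m_l&\text{if }1\le l<j,\\
1/j&\text{if }l=0\text{ or }l>j.
\end{cases}
\end{equation}
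\end{lemma}

\begin{proof}
Let $N=n_j$. By Lemma \ref{flat}, we can choose inductively integers $1=k_1<\dots<k_{N+1}$ and vectors $x_1<\dots<x_N$ in $Y$ such that
\[
\|x_i\|\ge\tfrac14,\qquad D_{n_{k_i}}(x_i)\le1,\qquad\|x_i\|_0\le\tfrac1N,\qquad m_{k_{i+1}}\ge N\|x_i\|_{\ell^1}.
\]
In particular $\|x_i\|\le1$. By \eqref{upper}, $\|x_i\|_l\le1/m_l$ if $1\le l<k_i$, and $\|x_i\|_l\le1/N$ if $l\ge k_{i+1}$. A given $l$ lies in at most one interval $[k_i,k_{i+1})$. Hence, for all $I$,
\begin{equation}\label{ris}
\|x_I\|_0\le1\qquad\text{and}\qquad\|x_I\|_l\le\frac{\#I}{m_l}+2\quad(l\ge1).
\end{equation}

Put $x=\frac{m_j}{2N}(x_1+\dots+x_N)$. Lemma \ref{key} with $\delta=1/m_j$ gives $D_{n_{j-1}}(x)\le1$. So $\|x\|\le1$, and the first line of \eqref{small} follows from \eqref{upper}. If $l=0$ or $l>j$, then \eqref{ris} and $N\ge2m_{j+1}$ give
\[
\|x\|_l\le\frac{m_j}{2N}\Big(\frac N{m_{j+1}}+2\Big)\le\frac{m_j}{m_{j+1}}<\frac1j.
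\]
Finally, $\|x\|_j\ge\frac18$ by \eqref{lower}. Choose $f\in K_j$ with $f(x)\ge\frac1{10}$ and restrict it to $\ran x$. Multiplying $x$ by a number in $(0,1]$, we get $f(x)=\frac1{10}$.
\end{proof}

\textbf{(d) The H.I. property.} A second application of Lemma \ref{key} shows that any two block subspaces almost meet.

\begin{proposition}\label{close}
For all block subspaces $U,U'$ and every $\eta>0$ there are $u\in U$ and $u'\in U'$ with $\|u-u'\|<\eta\|u+u'\|$.
\end{proposition}

\begin{proof}
Fix an odd $j\ge3$ and let $N=n_j$. We choose inductively vectors $x_1<\dots<x_N$, lying in $U$ for even $i$ and in $U'$ for odd $i$, together with functionals $f_i$. At step $i$ we take for $(x_i,f_i)$ a pair given by Lemma \ref{exact} for the even integer
\[
j_i=\sigma(j,f_1,\dots,f_{i-1}).
\]
The $j_i$ are distinct and greater than $N^2$. By (ii), $m_j^{-1}\sum f_i\in K_j$, and therefore
\begin{equation}\label{big}
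\|x_1+\dots+x_N\|\ge\frac N{10\,m_j}.
\end{equation}

We check that the vectors $v_i=(-1)^ix_i$ satisfy the hypothesis of Lemma \ref{key} with $\delta=1/m_{j+1}$.

\textbf{Case 1:} $l=0$ or $l>j$. If $j_i\ne l$, then $\|x_i\|_l\le1/m_{j+1}$ by \eqref{small}, since $j_i>N^2\ge m_{j+1}$. At most one $j_i$ equals $l$, so $\|v_I\|_l\le\delta\,\#I+1$.

\textbf{Case 2:} $l=j$. A non-zero $g\in K_j$ has the form $\pm m_j^{-1}E(g_1+\dots+g_d)$, where $1\le d\le N$, $g_r\in K_{l_r}$ and $l_r=\sigma(j,g_1,\dots,g_{r-1})>N^2$. Thus
\[
m_j|g(v_I)|=\Big|\sum_{r\le d}\sum_{i\in I}(-1)^ig_r(Ex_i)\Big|.
\]
By \eqref{small}, each term with $l_r\ne j_i$ has modulus at most $N^{-2}$. Together these terms contribute at most $1$.

Since $\sigma$ is injective, $l_r=j_i$ holds exactly when $r=i$ and $g_k=f_k$ for all $k<i$. Let $t$ be the largest index with $l_t=j_t$; it exists because $l_1=j_1$. The remaining terms are then those with $r=i\le t$ and $i\in I$, and $g_i=f_i$ for $i<t$. Set aside the term $i=t$ and the at most two terms for which $Ex_i$ is neither $x_i$ nor $0$. Each of these has modulus at most $1$. The non-zero terms that are left equal $(-1)^i/10$, with $i$ running through an interval, so their sum has modulus at most $1/10$. Altogether $\|v_I\|_j\le5/m_j\le1$.

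Lemma \ref{key} now gives $\|v_1+\dots+v_N\|\le3N/m_{j+1}$. Let $u=\sum_{i\text{ even}}x_i$ and $u'=\sum_{i\text{ odd}}x_i$. By \eqref{big},
\[
\|u-u'\|\le\frac{30\,m_j}{m_{j+1}}\|u+u'\|=\frac{30}{j+2}\|u+u'\|.
\]
It suffices to take $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $X$ be the completion of $(c_{00},\|\cdot\|)$; it has $(e_n)$ as a bimonotone basis. Let $Y,Y'$ be infinite dimensional closed subspaces of $X$ and let $0<\eta<\frac12$. A sliding hump gives a normalized block sequence $(u_i)$ with $\sum\dist(u_i,Y)<\eta$. Every $u$ in its span $U$ is then within $\eta\|u\|$ of some vector of $Y$. Choose $U'$ for $Y'$ in the same way.

By Proposition \ref{close} there are $u\in U$, $u'\in U'$ with $\|u+u'\|=1$ and $\|u-u'\|<\eta$. In particular $\|u\|,\|u'\|\le1$. Hence there are $y\in Y$, $y'\in Y'$ with
\[
\|y-y'\|\le3\eta\qquad\text{and}\qquad\|y+y'\|\ge1-2\eta.
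\]
As $\eta$ is arbitrary, $Y$ and $Y'$ do not form a topological direct sum.
\end{proof}

\section{\textbf{FINAL RESULTS}}

It remains to combine the two enlargements of the norm.

\begin{proof}[Proof of Theorem \ref{AT}]
Let $Z\ne\{0\}$ be separable and not contain $\ell^1$, and let $(z_n)$ be a dense sequence in its unit sphere. Lemma \ref{start}, Proposition \ref{c0} and Theorem \ref{ext} give ground norms with
\[
\|Qx\|_Z\le p_0(x)\le\|x\|_0\le\|x\|\qquad(x\in c_{00}),
\]
such that the completion $X$ of $(c_{00},\|\cdot\|)$ is H.I. So $Q$ extends to a contraction from $X$ to $Z$. Since $\|e_n\|=1$ and $Qe_n=z_n$, the image of $B_X$ is dense in $B_Z$. By the usual successive approximation, $Q$ maps the open unit ball of $X$ onto that of $Z$. Thus $Z$ is isometric to $X/\ker Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AF}]
If a space does not contain $\ell^1$, apply Theorem \ref{AT} to any of its separable infinite dimensional closed subspaces. For $1<p<\infty$ the space $L^p(\lambda)$ is separable and reflexive, so Theorem \ref{AT} applies to it directly.
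\end{proof}

\begin{remark}
The proof of Theorem \ref{AT}, stopped at $\|\cdot\|_0$, shows that every separable space not containing $\ell^1$ is a quotient of a $c_0$-saturated Banach space. This was proved for $\ell^2$ by D.H. Leung (\cite{Le}), for further reflexive spaces in \cite{AF}, and for all separable reflexive spaces in \cite{AR}.
\end{remark}

\begin{remark}
The interpolation method has other consequences which are not claimed here. It factors $\mathbf a$-thin operators through H.I. spaces (\cite{AF}), and it gives a reflexive $X$ when $Z$ is reflexive (\cite{AF} for $L^p(\lambda)$, \cite{AR} in general).
\end{remark}

\end{document}
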